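# On the Undecidability of Conditional Independence in Exchangeable Random Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which conditional independence structures an exchangeable random network with binary ties can have. At most six of them are represented by graphs. We show that the remaining ones admit no effective classification. No algorithm decides whether a finite list of independence statements about dyads implies another such statement in all sufficiently large finitely exchangeable networks, and the number of nodes from which an implication holds is not bounded by any computable function. For infinitely exchangeable networks, the valid implications are not even recursively enumerable. Both results remain true for strictly positive distributions, and the second for stochastic block models. The main tool is a universality theorem, by which independence and dependence statements can impose any complement-invariant semialgebraic condition on the distribution of a subnetwork.

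**Keywords:** conditional independence, exchangeability, Hilbert's tenth problem, random networks, undecidability.

## 1. Introduction

A random network is exchangeable if its distribution does not depend on how the nodes are labeled. Many statistical models for networks have this symmetry, and many are also motivated by conditional independence assumptions on the dyads. It is therefore a basic question which independence structures are compatible with exchangeability.

The known answers suggest that there are few. Lauritzen, Rinaldo and Sadeghi [10] showed that the dependence skeleton of an exchangeable network is one of four graphs. Sadeghi [19] showed that an exchangeable vector with the intersection and composition properties is completely independent or completely dependent. He also showed that an exchangeable network that is faithful to a chain mixed graph lies in one of six regimes, and gave a test that identifies the regime. These results leave open what the structure can be when no graph represents it, and how it depends on the number of nodes.

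In this paper we show that neither question has an effective answer. For finitely exchangeable networks, it is undecidable whether given independence statements imply another one in all sufficiently large networks (Theorem 2). The collection of independence structures that can be seen on $r$ nodes of an exchangeable network shrinks as the network grows, and the size at which it stabilizes is not bounded by any computable function of $r$ (Corollary 1). By contrast, the distributions on $r$ nodes approach the infinitely exchangeable ones at the rate $r^2/n$ [11]. For infinitely exchangeable networks, we show that no effective system of axioms yields exactly the valid implications (Theorem 3 and Corollary 2).

Without exchangeability, Studený [20] showed that conditional independence has no finite complete axiomatization. Li [12] and Kühne and Yashfe [9] proved that the implication problem for discrete variables is undecidable. Their theorems need state spaces of unbounded size. For finitely many binary variables the problem is decidable [6, 18], although it is hard [15]. In this paper every variable is binary and every statement involves finitely many dyads. The undecidability comes only from requiring that these dyads belong to a large exchangeable network.

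Our approach is to turn independence statements into polynomial conditions on subgraph probabilities, and then to encode Diophantine equations by such conditions. The first step uses von Staudt's geometric arithmetic, which underlies Mnëv's universality theorem [17] and was applied to Gaussian conditional independence by Boege [4]. The second step follows the lead of Hatami and Norine [7], who reduced Hilbert's tenth problem to inequalities between subgraph densities, and of Blekherman, Raymond and Wei [3], who treated weighted graphs by means of power sums. Finite exchangeability requires a different reduction, in which a solution exists when the equation has *no* root. For this we use forcing by sums of squares, as in [14], and we substitute number operators into the polynomial, an idea that appears in [8].

Section 2 collects definitions and the known results that we use. Section 3 proves a universality result for binary vectors. Section 4 transfers it to finitely exchangeable networks, and Section 5 treats infinite exchangeability. Section 6 discusses the scope of the results. The operator construction needed for Theorem 2 is given in Appendix A.

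## 2. Definitions and preliminary results

### 2.1. Random networks and exchangeability

Let $\mathcal D_n$ be the set of *dyads*, that is, two-element subsets of the node set $[n]=\{1,\dots,n\}$. A *random network* is a collection $X=(X_d)_{d\in\mathcal D_n}$, where $X_d=1$ if there is a tie at $d$ and $X_d=-1$ otherwise. We identify its distribution $P$ with its probability mass function, and call $P$ *positive* if it has no zeros. It is *exchangeable* if it is invariant under permutations of the nodes. The *complement* of $P$ is the distribution of $-X$.

We write $P_{[k]}$ for the marginal on $\mathcal D_k$. A network on the nodes $1,2,\dots$ is *infinitely exchangeable* if every $P_{[k]}$ is exchangeable, and positive if every $P_{[k]}$ is positive.

We view a set $H$ of dyads as a graph. A *copy* of $H$ is its image under a permutation of the nodes. Put
$$\chi_H(x)=\prod_{d\in H}x_d,\qquad t_P(H)=\mathbb E\,\chi_H(X).$$
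The marginal of $P$ on a set $G$ of dyads is
$$2^{-|G|}\sum_{H\subseteq G}t_P(H)\chi_H. \tag{2.1}$$
We call $P$ *balanced* if $t_P(H)=0$ whenever $H$ has a node of degree one.

### 2.2. Kernels and infinite exchangeability

A *kernel* is a symmetric measurable function $U:\mathcal X^2\to[-1,1]$, where $\mathcal X$ is a standard probability space. It defines an infinitely exchangeable distribution $P^U$: draw independent points $x_1,x_2,\dots$ of $\mathcal X$, and let the $X_{ij}$ be conditionally independent with means $U(x_i,x_j)$. If $\mathcal X$ is finite, then $P^U$ is a *stochastic block model*. The moments of $P^U$ are
$$t(H,U)=\mathbb E\prod_{ij\in H}U(x_i,x_j).$$

Under $P^U$, sets of dyads with no common node are independent. The distribution is positive if $\sup|U|<1$, and balanced if $\int U(x,y)\,dy=0$ for all $x$.

We also write $U$ for the integral operator on $L^2(\mathcal X)$. If its eigenvalues are $\lambda_i$, and $C_\ell$ is a cycle of length $\ell\ge3$, then [13, Chapter 7]
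$$t(C_\ell,U)=\sum_i\lambda_i^\ell. \tag{2.2}$$

We use the Aldous–Hoover theorem in the following form; see [1, 5].

**Proposition 1.** *If $P$ is infinitely exchangeable, then there is a random kernel $U$ such that $t_P(H)=\mathbb E\,t(H,U)$ for every finite $H$.*

### 2.3. Independence models and implications

For disjoint sets of variables, $A\perp B\mid C$ means that $A$ and $B$ are conditionally independent given $C$. The *independence model* $\mathcal J(P)$ is the set of all such statements that hold under $P$. Contraction and decomposition give the rule
$$A\perp C\mid B\ \text{ and }\ (A\perp B\ \text{ or }\ B\perp C)\quad\Longrightarrow\quad A\perp C. \tag{2.3}$$

An *implication* is a pair $(\mathcal L,\sigma)$ of a finite list of statements and one further statement. A *counterexample* to it is a distribution that satisfies all of $\mathcal L$ but not $\sigma$.

An implication about the dyads in $\mathcal D_r$ is *valid for $n$ nodes*, where $n\ge r$, if it has no exchangeable counterexample on $n$ nodes. It is then valid for all larger $n$, since subnetworks of exchangeable networks are exchangeable. We call it *eventually valid* if it is valid for some finite $n$.

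### 2.4. Semialgebraic sets and Diophantine equations

A subset of $\mathbb R^a$ is *semialgebraic* if it is described by a Boolean combination of polynomial equations and inequalities. All coefficients in this paper are rational. We need the Tarski–Seidenberg theorem; see [2].

**Proposition 2.** *Every set defined by a first-order formula over the ordered field $\mathbb R$ is semialgebraic, and a description of it can be computed from the formula. The truth of a first-order sentence is decidable.*

In particular, validity for a *given* number of nodes is decidable.

Every semialgebraic set is, computably, a projection of the solution set of a system of equations of the forms
$$a=1,\qquad a+b=c,\qquad ab=c. \tag{2.4}$$
To see this, replace $g>0$ by $gy^2=1$ with a new unknown $y$, express unions by products and intersections by sums of squares, and name all intermediate results.

Let $\mathbb N=\{0,1,\dots\}$. A *root* of $F\in\mathbb Z[z_1,\dots,z_m]$ always means a root in $\mathbb N^m$. The next result is the negative solution of Hilbert's tenth problem [16].

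**Proposition 3.** *The set of integer polynomials that have a root is recursively enumerable but not decidable. Hence its complement is not recursively enumerable.*

## 3. Results for binary random vectors

No symmetry is assumed in this section. Let $I$ be a finite set with $|I|\ge2$, let $\Omega=\{-1,1\}^I$, and let $K$ be a semialgebraic set of positive distributions on $\Omega$. A *flip* of a distribution on $\Omega$ is obtained by changing the signs of some of the coordinates. Independence statements cannot distinguish a distribution from its flips. We show that, with auxiliary binary variables, they can express membership in $K$ up to a flip.

A *scheme* is a finite list of conditions on unknown functions $f_1,\dots,f_N:\Omega\to\mathbb R$. Given a distribution $\pi$ on $\Omega$, each condition has one of the following forms, where $i\ne j$:

- (a) $\mathbb E_\pi[f_if_j]=0$;
- (b) $\mathbb E_\pi[f_if_j]\neq0$;
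- (c) $f_if_j=0$ almost surely;
- (d) $f_j$ is almost surely a function of the coordinates in a specified set $S\subseteq I$.

These conditions are unaffected when an unknown is multiplied by a non-zero constant.

**Lemma 1.** *From $K$ one can compute a scheme that has a solution for every $\pi\in K$, and has a solution only if $\pi$ is a flip of a member of $K$.*

*Proof.* We first introduce coordinates. Take unknowns $u$ and $e_\omega$, $\omega\in\Omega$. Require that $u$ be constant, that $e_\omega e_{\omega'}=0$ for $\omega\ne\omega'$, and that $\mathbb E_\pi[e_\omega u]\ne0$ for all $\omega$. The $e_\omega$ then have $|\Omega|$ disjoint non-empty supports within the support of $\pi$. Hence $\pi$ is positive. After rescaling, $u=1$ and $e_\omega$ is the indicator of $\varphi(\omega)$, for a permutation $\varphi$ of $\Omega$.

Write $f[\omega]=f(\varphi(\omega))$. Conditions (a) and (b) with $e_\omega$ express $f[\omega]=0$ and $f[\omega]\ne0$. Number the elements of $\Omega$ as $0,1,\dots,|\Omega|-1$. A *point* is an unknown on which we impose $f[0]\ne0$, and we scale it so that $f[0]=1$. Thus $u$ is the point with all coordinates equal to $1$.

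As $g$ varies, $f\mapsto\mathbb E_\pi[fg]$ runs over all linear forms in the coordinates. Its coefficient at $\omega$ vanishes exactly when $g[\omega]=0$. So, for $i\in T\subseteq\Omega$, one new unknown expresses the following condition on given points: *some linear form that is supported in $T$ and has non-zero $i$th coefficient vanishes at all of them.* We use four instances, with $i,j\ge1$.

1. With $T=\{0,i\}$ and points $f,f'$, the condition is $f[i]=f'[i]$.
2. With $T=\{i,j\}$ and points $f,u$, it is $f[i]=f[j]$.
3. With $T=\{1,2\}$, $i=2$, and points whose coordinates in $T$ are $(1,b)$ and $(a,c)$, it is $ab=c$.
4. With $T=\{1,2,3\}$, $i=3$, and points whose coordinates in $T$ are $(1,0,1)$, $(0,1,1)$ and $(a,b,c)$, it is $a+b=c$.

By the first two instances and an intermediate point, we can impose $f[i]=f'[j]$ for any points $f,f'$ and any $i,j\geq 1$. Taking $f'=u$ gives the constant $1$. All equations (2.4) are therefore available. Storing each real unknown as the first coordinate of a point of its own, we can impose any semialgebraic condition on the coordinates of points.

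Now take real unknowns $\rho=(\rho_\omega)_{\omega\in\Omega}$ and require $\rho\in K$. For each $i\ge1$, take the point $f$ with $f[i]=-\rho_0/\rho_i$ and $f[j]=0$ for $j\ne0,i$, and require $\mathbb E_\pi[fu]=0$. These conditions say that $\pi\circ\varphi$ is proportional to $\rho$, and hence equal to it.

Finally, for each $v\in I$, take the point with coordinates $f[\omega]=\pm\omega_v$, the common sign being chosen so that $f[0]=1$. Require that it be a function of coordinate $v$ alone. Then $\varphi(\omega)_v=\eta_v\omega_v$ for a sign $\eta_v$ that does not depend on $\omega$. Thus $\pi$ is a flip of $\rho$.

Conversely, if $\pi\in K$, all conditions can be met with $\varphi$ the identity and $\rho=\pi$. ∎

**Proposition 4.** *From $K$ one can compute a finite set $J$, disjoint from $I$, and an implication $(\mathcal L,\sigma)$ about binary variables indexed by $I\cup J$, such that the following holds.*

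1. *The $I$-marginal of every counterexample is a flip of a member of $K$.*
2. *Let $\pi\in K$, and let $\nu$ be a positive product distribution on $\{-1,1\}^J$. Then $\pi\otimes\nu$ is a limit of positive counterexamples with $I$-marginal $\pi$.*
3. *There are distinct $u,v,w\in J$ such that $u\perp w\mid v$ belongs to $\mathcal L$, and $\sigma$ follows from $\mathcal L$ and $u\perp w$ by rule (2.3).*

*Proof.* Let $f_1,\dots,f_N$ be the unknowns of the scheme in Lemma 1, and let $q\geq 1$ be its number of conditions of form (b). Denote the vector indexed by $I$ by $Y$. The variables indexed by $J$ are $W,Z_1,\dots,Z_N,R_0,\dots,R_q$. For a non-constant variable $V$, let $\xi_V$ be its standardization to mean zero and variance one.

First, include in $\mathcal L$ the statements
$$W\perp Y,\qquad Z_j\perp Y,\qquad Z_i\perp Z_j\mid (W,Y)\quad(i\ne j). \tag{3.1}$$
Suppose that they hold and that $W$ is not constant. Since $W$ is binary, the first two give
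$$\mathbb E[Z_j\mid W,Y]=\mathbb EZ_j+\xi_Wf_j(Y) \tag{3.2}$$
for some functions $f_j$. The third then gives
$$\operatorname{Cov}(Z_i,Z_j\mid Y)=f_i(Y)f_j(Y),\qquad \operatorname{Cov}(Z_i,Z_j)=\mathbb E[f_i(Y)f_j(Y)].$$
Two binary variables are independent if and only if they are uncorrelated. Conditions (a)–(d) are therefore equivalent, respectively, to
$$Z_i\perp Z_j,\qquad Z_i\not\perp Z_j,\qquad Z_i\perp Z_j\mid Y,\qquad Z_j\perp Y_{I\setminus S}\mid(W,Y_S).$$
Include in $\mathcal L$ the statements that correspond to the conditions (a), (c) and (d) of the scheme.

Let $(a_i,b_i)$, $1\le i\le q$, be the pairs of $Z$-variables that must be dependent by (b). Order each pair so that $b_{i+1}\ne b_i$. Include in $\mathcal L$ the statements
$$R_{i-1}\perp b_i\mid a_i,\qquad R_{i-1}\perp R_i\mid b_i,\qquad R_0\perp R_i\mid R_{i-1}, \tag{3.3}$$
the last only for $i\ge2$. Let $\sigma$ be $R_0\perp R_q$.

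Suppose that $a_i\perp b_i$ for some $i$. Rule (2.3) gives successively $R_{i-1}\perp b_i$, then $R_{i-1}\perp R_i$, and then $R_0\perp R_j$ for $j=i,\dots,q$. This derivation also proves part 3, with $(u,v,w)=(R_0,a_1,b_1)$.

In a counterexample, all the pairs $(a_i,b_i)$ are therefore dependent. It follows that $W$ is not constant, since otherwise (3.1) would make the $Z_j$ pairwise independent. The functions in (3.2) thus solve the scheme, and part 1 follows from Lemma 1.

For part 2, take a solution $f_1,\dots,f_N$ for $\pi$. Modify $\pi\otimes\nu$ by letting the $Z_j$ be conditionally independent given the other variables, with means $\mathbb E_\nu Z_j+\varepsilon\xi_Wf_j(Y)$. For small $\varepsilon>0$ this gives a positive distribution $Q_\varepsilon$. It satisfies all statements of $\mathcal L$ that do not involve the $R_i$, and the correlations $\rho(a_i,b_i)$ are non-zero.

It remains to make the $R_i$ dependent. Put $\rho(R_{i-1},a_i)=\rho(b_i,R_i)=\varepsilon$. Then go through the statements (3.3) in the order displayed, for $i=1,\dots,q$. For the statement $u\perp w\mid v$, put
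$$\rho(u,w)=\rho(u,v)\rho(v,w),\qquad \rho(u,v,w)=\rho(u,w)\,\mathbb E_\nu\xi_v^3.$$
No pair or triple receives two different values, because $b_{i+1}\notin\{b_i,a_{i+1}\}$. Define
$$Q'_\varepsilon=Q_\varepsilon+(\pi\otimes\nu)\sum_T\rho(T)\prod_{v\in T}\xi_v,$$
where $T$ runs over the pairs and triples that have just been assigned a value. Each such $T$ contains some $R_i$, so the marginal of $(Y,W,Z_1,\dots,Z_N)$ is unchanged. As $\varepsilon\to0$ we have $Q'_\varepsilon\to\pi\otimes\nu$, so $Q'_\varepsilon$ is a positive distribution for small $\varepsilon$.

A standardized binary variable satisfies $\xi_v^2=1+\xi_v\mathbb E\xi_v^3$. Hence, for each statement $u\perp w\mid v$ in (3.3), the density of $(u,v,w)$ with respect to $\nu$ is
$$\{1+\rho(u,v)\xi_u\xi_v\}\{1+\rho(v,w)\xi_v\xi_w\}.$$
So the statement holds. Finally $\rho(R_0,R_q)\ne0$, so $\sigma$ fails. ∎

## 4. Results for finitely exchangeable random networks

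### 4.1. Sets of dyads as binary variables

The auxiliary variables of Proposition 4 cannot simply be single dyads, since exchangeability allows only two different correlations between dyads. We replace each of them by the parity of a set of dyads.

Let $(\mathcal L,\sigma)$ be as in Proposition 4. Let $A_v$, $v\in I\cup J$, be disjoint non-empty sets of dyads, called *blocks*, with $|A_v|\ge2$ for $v\in J$. Denote their union by $G$, and call $Y_v=\chi_{A_v}(X)$ the *parity* of $A_v$. The *block version* of the implication is obtained by replacing every $v$ with $A_v$ and adding the premises
$$d\perp G\setminus\{d,d'\}\qquad\text{for all distinct $d,d'$ in a common block.} \tag{4.1}$$

**Lemma 2.** *An exchangeable $P$ is a counterexample to the block version if and only if both of the following hold:*

1. *$t_P(H)=0$ for every $H\subseteq G$ that is not a union of blocks;*
2. *the distribution of the parities is a counterexample to $(\mathcal L,\sigma)$.*

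*Proof.* Suppose that condition 1 holds. By (2.1), the probability of $x_G$ depends only on the parities. Delete any one dyad from each block. The remaining dyads are then uniform, mutually independent, and independent of the parities. This gives (4.1). It also shows that each block is equivalent to its parity together with independent noise. So a statement about blocks holds if and only if it holds for their parities.

It remains to show that an exchangeable counterexample satisfies condition 1. Its tie probability $p$ lies in $(0,1)$, since some statement fails. Let $\zeta_H$ be the product of the standardized variables $X_d$, $d\in H$. If $H\subseteq G$ contains $d$ but not $d'$, where $d$ and $d'$ lie in a common block, then (4.1) gives $\mathbb E\zeta_H=0$. For $p=1/2$ this is condition 1.

Suppose that $p\ne1/2$, and take $u,v,w$ as in part 3 of Proposition 4. Then $A_u\perp A_w\mid A_v$ and $A_u\not\perp A_w$. The $\zeta_H$ form an orthonormal basis for the product of the one-dyad marginals. With respect to this product, the three blocks therefore have density
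$$g_{00}(y)+g_{10}(y)\zeta_{A_u}+g_{01}(y)\zeta_{A_w}+g_{11}(y)\zeta_{A_u}\zeta_{A_w},\qquad y=\zeta_{A_v}, \tag{4.2}$$
where the $g_{ij}$ are polynomials of degree at most one.

Conditional independence gives $g_{00}g_{11}=g_{10}g_{01}$ at every value of $\zeta_{A_v}$. Since $p\ne1/2$, there are $|A_v|+1\ge3$ such values. The identity thus holds for all real $y$, and in particular (4.2) factorizes at $y=0$. But at $y=0$ it is the marginal density of $A_u\cup A_w$. Hence $A_u\perp A_w$, a contradiction. ∎

### 4.2. Conditions on subnetworks expressed by independence statements

We next choose blocks whose joint moments are not tied to one another by exchangeability. Let $I=\mathcal D_l$, and let $A_v=\{v\}$ for $v\in I$. Put $M=l(|J|+1)$, and number the pairs $(j,i)\in J\times[l]$ by $r=1,\dots,l|J|$.

For the pair $(j,i)$ with number $r$, build a tree $T_r$ as follows. Take new nodes $a_r,b_r$ and the dyads $ia_r$ and $a_rb_r$. Attach new leaves to $a_r$ and $b_r$ until their degrees are $M+r$ and $3M-r$, respectively. For $j\in J$, let $A_j$ be the union of the $l$ trees that belong to $j$.

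**Lemma 3.** *If $H$ is a union of these blocks and $H\not\subseteq I$, then $H$ is the only copy of $H$ contained in $G$.*

*Proof.* Let $\varphi$ be a permutation of the nodes with $\varphi(H)\subseteq G$. The only nodes of degree greater than $M$ in $G$ are the $a_s$, whose degrees are below $2M$, and the $b_s$, whose degrees are above $2M$. If $T_r\subseteq H$, then $\varphi$ therefore maps $(a_r,b_r)$ to some $(a_s,b_s)$. Comparing degrees gives $s\ge r$ and $s\le r$. So $\varphi$ fixes $a_r$ and $b_r$, and maps $T_r$ onto itself.

Choose $j\in J$ with $A_j\subseteq H$. Let $i$ be an endpoint of a dyad in $H\cap I$, and let $r$ be the number of $(j,i)$. Then $\varphi(i)$ is a neighbour of $a_r$, differs from $b_r$, and has degree at least two in $G$. Hence $\varphi(i)=i$. It follows that $\varphi(H)=H$. ∎

**Theorem 1.** *Let $k\ge2$, and let $K$ be a semialgebraic set of distributions of networks on $k$ nodes that is closed under complementation. One can compute $n_0\geq k$ and an implication about $\mathcal D_{n_0}$ such that the following holds for every $n\ge n_0$.*

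1. *Every exchangeable counterexample $P$ on $n$ nodes has $P_{[k]}\in K$.*
2. *Every positive, balanced, exchangeable $P$ on $n$ nodes with $P_{[k]}\in K$ is a limit of positive exchangeable counterexamples with the same marginal on $k$ nodes.*

*Proof.* Let $l=4^k$ and $I=\mathcal D_l$. Let $K'$ be the set of positive exchangeable distributions $\pi$ on $l$ nodes with $\pi_{[k]}\in K$. Apply Proposition 4 to $K'$, and take the block version with the blocks above. Let $n_0$ be the number of nodes of $G$.

For part 1, Lemma 2 and Proposition 4 show that $P_{[l]}$ is a flip of some $\pi\in K'$. By Ramsey's theorem, there are $k$ nodes among which either all dyads or no dyads are flipped. Both $P$ and $\pi$ are exchangeable, so $P_{[k]}$ is $\pi_{[k]}$ or its complement.

For part 2, let $\pi=P_{[l]}\in K'$ and let $\nu$ be uniform. Proposition 4 gives counterexamples $Q_\varepsilon\to\pi\otimes\nu$ with $I$-marginal $\pi$. Let $\mathcal H$ be the family of unions of blocks that are not contained in $I$. For $H=\bigcup_{v\in T}A_v\in\mathcal H$, put $c_H=\mathbb E_{Q_\varepsilon}\prod_{v\in T}Y_v$. Then $c_H\to0$ as $\varepsilon\to0$. Define
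$$P_\varepsilon=P+2^{-|\mathcal D_n|}\sum_{H\in\mathcal H}c_H\sum_{H'}\chi_{H'},$$
where $H'$ runs over the distinct copies of $H$ in $\mathcal D_n$. For small $\varepsilon$, this is a positive exchangeable distribution, and $P_\varepsilon\to P$.

Any $H\subseteq G$ with $H\not\subseteq I$ meets one of the trees, and so has a node of degree one. Since $P$ is balanced, $t_P(H)=0$. Lemma 3 now gives, for $H\subseteq G$,
$$t_{P_\varepsilon}(H)=\begin{cases}t_P(H)&\text{if }H\subseteq I,\\ c_H&\text{if }H\in\mathcal H,\\ 0&\text{otherwise.}\end{cases}$$
Thus the marginal on $I$ is unchanged, and the parities have distribution $Q_\varepsilon$. By Lemma 2, $P_\varepsilon$ is a counterexample. ∎

**Example 1.** Let $a\in(0,1)$ be any algebraic number, and let $K$ be defined by $|t_P(C_3)|=a$. The kernel $U(x,y)=a^{1/3}xy$, with the uniform distribution on $\{-1,1\}$, gives a positive balanced network with marginal in $K$. So there is a list of independence statements and one dependence statement that can be satisfied for all large $n$, and that forces the probability of an odd number of ties among three nodes to be $(1\pm a)/2$.

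### 4.3. Undecidability

By a *linear statistic* we mean a finite rational combination $\alpha(P)=\sum_H\alpha_Ht_P(H)$. We write $\alpha(U)$ for $\alpha(P^U)$. The following result is proved in Appendix A.

**Proposition 5.** *From an integer polynomial $F$ one can compute linear statistics $\alpha$ and $\beta$ such that the following holds.*

1. *$\alpha(U)\ge0$ for every kernel $U$.*
2. *If $\alpha(U)=0$ and $\beta(U)\ne0$ for some kernel $U$, then $F$ has no root.*
3. *If $F$ has no root, then there is a kernel $U$ with $\alpha(U)=0$ and $\beta(U)=1$ for which $P^U$ is positive and balanced.*

We can now prove the main result.

**Theorem 2.** *From an integer polynomial $F$ one can compute $n_0$ and an implication about $\mathcal D_{n_0}$ such that the following holds.*

1. *If $F$ has a root, then the implication is eventually valid.*
2. *If $F$ has no root, then the implication has a positive exchangeable counterexample on $n$ nodes for every $n\ge n_0$.*

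*Consequently, eventual validity is undecidable, whether or not the networks are required to be positive.*

*Proof.* Take $\alpha$ and $\beta$ from Proposition 5, and choose $k$ so that they involve only dyads in $\mathcal D_k$. Let $K$ consist of the distributions on $k$ nodes with $\alpha=0$ and $\beta=1$, together with their complements. This is a closed semialgebraic set. Take the implication that Theorem 1 gives for $K$.

Part 2 follows from part 3 of Proposition 5 and part 2 of Theorem 1.

For part 1, suppose that the implication is not eventually valid. By Theorem 1, for every $n\ge n_0$ there is an exchangeable distribution on $n$ nodes whose marginal on $k$ nodes lies in $K$. Along a subsequence, the marginals on $r$ nodes converge for every $r$. The limits are consistent and define an infinitely exchangeable $P$. Since $K$ is closed, $P_{[k]}\in K$.

After complementing if necessary, $\alpha(P)=0$ and $\beta(P)=1$. By Proposition 1, there is a random kernel with $\mathbb E\alpha(U)=0$ and $\mathbb E\beta(U)=1$. Since $\alpha(U)\ge0$, with positive probability we have both $\alpha(U)=0$ and $\beta(U)\ne0$. Hence $F$ has no root.

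The last assertion follows from Proposition 3. ∎

For $n\ge r$, let $\mathfrak J(r,n)$ be the set of independence models $\mathcal J(P_{[r]})$ of exchangeable distributions $P$ on $n$ nodes. These finite sets decrease with $n$. They are therefore equal to a fixed set $\mathfrak J(r)$ from some least value $n^*(r)$ on.

**Corollary 1.** *There is no algorithm that computes $\mathfrak J(r)$ from $r$, and $n^*$ is not bounded by any computable function. The same holds if only positive distributions are allowed.*

*Proof.* An implication $(\mathcal L,\sigma)$ about $\mathcal D_r$ is eventually valid if and only if every model in $\mathfrak J(r)$ that contains $\mathcal L$ also contains $\sigma$. So the first claim follows from Theorem 2. If $g\ge n^*$ were computable, then $\mathfrak J(r)=\mathfrak J(r,g(r))$ would be computable by Proposition 2. ∎

For vectors the situation is entirely different. A positive exchangeable vector is downward-stable [19, Proposition 3]. Its independence model on $r$ coordinates is thus determined by the largest $j\le r$ such that any $j$ coordinates are independent. Every value $j<r$ occurs for every length $n\ge r$: add to the uniform distribution on $\{-1,1\}^n$ a small multiple of the elementary symmetric polynomial of degree $j+1$. The analogue of $n^*(r)$ for positive vectors is therefore $r$.

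## 5. Results for infinitely exchangeable random networks

The counterexamples in Theorem 2 depend on $n$, and need not extend to an infinite network. To obtain infinitely exchangeable counterexamples, we must perturb a kernel instead of a distribution. This calls for an open condition in place of the equations of Proposition 5.

**Lemma 4.** *Let $F\in\mathbb Z[z_1,\dots,z_m]$ and $I=\{4,6,\dots,4m+4\}$. For a square-summable real sequence $\lambda$, put $p_\ell(\lambda)=\sum_i\lambda_i^\ell$. One can compute an open semialgebraic set $O\subseteq\mathbb R^I$ such that the following holds.*

1. *If $(p_\ell(\lambda))_{\ell\in I}\in O$ for some $\lambda$, then $F$ has a root.*
2. *If $F$ has a root, then $(p_\ell(\lambda))_{\ell\in I}\in O$ for a finite non-negative sequence with $\sum_i\lambda_i<1/2$.*

*Proof.* Let $h_0(y)=\prod_{i=0}^m(y-i)^2$. For $1\le j\le m$, let $h_j$ be the polynomial of degree at most $2m+1$ with $h_j(i)=\delta_{ij}$ and $h_j'(i)=0$ for $i=0,\dots,m$. There is an integer $C$ such that
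$$\bigl|h_j(y)-\mathbf 1\{|y-j|<1/2\}\bigr|\le Ch_0(y)\qquad(y\in\mathbb R,\ 1\le j\le m). \tag{5.1}$$
Indeed, the left side vanishes to second order at each zero of $h_0$, and grows more slowly than $h_0$ at infinity. Such a $C$ can be found by Proposition 2.

Each of $h_0,\dots,h_m$ is a combination of $y^2,\dots,y^{2m+2}$. For $t\in\mathbb R^I$ and $\theta>0$, let $H_j(t,\theta)$ be obtained from $h_j$ by replacing $y^a$ with $t_{2a}/\theta^a$. Let $O$ be the set of $t$ for which there is a $\theta>0$ such that $|F|<1$ throughout the box
$$\{z\in\mathbb R^m:\ |z_j-H_j(t,\theta)|\le C|H_0(t,\theta)|\ \text{ for } 1\le j\le m\}.$$
The set $O$ is semialgebraic by Proposition 2. It is open because the box is compact and depends continuously on $t$.

If $t_\ell=p_\ell(\lambda)$, then $H_j(t,\theta)=\sum_ih_j(\lambda_i^2/\theta)$. By (5.1), the box contains the point of $\mathbb N^m$ with coordinates
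$$z_j=\#\{i:|\lambda_i^2/\theta-j|<1/2\}.$$
Since $F(z)$ is an integer, $|F(z)|<1$ implies $F(z)=0$. This proves part 1.

Given a root $z$, let $\lambda$ contain $\sqrt{j\theta}$ exactly $z_j$ times for each $j$, with $\theta$ small. Then $H_0=0$ and $H_j=z_j$, so the box is $\{z\}$. This proves part 2. ∎

**Theorem 3.** *From an integer polynomial $F$ one can compute an implication about finitely many dyads such that the following holds.*

1. *If $F$ has no root, then the implication has no infinitely exchangeable counterexample.*
2. *If $F$ has a root, then some positive stochastic block model is a counterexample.*

*Proof.* Take $I$ and $O$ from Lemma 4. Let $K$ be the set of product distributions on $\{-1,1\}^I$ with mean vector in $O\cap(0,1)^I$, and apply Proposition 4. Label the elements of $J$ by distinct odd integers greater than one, and put $V=I\cup J$.

For $\ell\in V$, let the block $A_\ell$ be a cycle of length $\ell$ through node $1$. Choose the cycles so that they share no other node. Take the block version of the implication. For each $\ell\in I$, add the premise $A_\ell\perp A'_\ell$, where $A'_\ell$ is a copy of $A_\ell$ on new nodes.

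For part 1, let $P$ be an infinitely exchangeable counterexample, with random kernel $U$. The added premises give
$$\mathbb E\,t(C_\ell,U)^2=\{\mathbb E\,t(C_\ell,U)\}^2\qquad(\ell\in I).$$
Thus $t(C_\ell,U)=t_P(C_\ell)$ almost surely. By Lemma 2 and Proposition 4, the vector $(t_P(C_\ell))_{\ell\in I}$ agrees up to signs with a point of $O\cap(0,1)^I$. Its coordinates are non-negative by (2.2), so it lies in $O$. By (2.2) and Lemma 4, $F$ has a root.

For part 2, take $\lambda$ as in part 2 of Lemma 4. Let $s=|V|$, and define $\Psi:\mathbb R^s\to\mathbb R^V$ by $\Psi(\mu)=(p_\ell(\mu))_{\ell\in V}$. Choose $\mu^0$ with distinct positive coordinates, so small that $2^s\sum_i\mu_i^0<1/2$ and that the vector
$$\tau=(p_\ell(\lambda))_{\ell\in V}+2^s\Psi(\mu^0)\in(0,1)^V$$
has $\tau_I\in O$. This is possible because $O$ is open.

Up to non-zero row factors, the Jacobian of $\Psi$ at $\mu^0$ is a generalized Vandermonde matrix, so it is invertible. By the inverse function theorem, we can fix $\delta>0$ with the following property. For every distribution $w$ on $\{-1,1\}^V$ that is close enough to uniform, and every $z\in\{-1,1\}^V$, there is $\mu(z)\in\mathbb R^s$ with
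$$\Psi(\mu(z))=w(z)\{2^s\Psi(\mu^0)+\delta z\},\qquad \frac1{w(z)}\sum_i|\mu_i(z)|<\frac12.$$

Let $\mathcal X$ be the finite space of triples $x=(z,\omega,\eta)$. Here $z$ has distribution $w$, and $\omega,\eta$ are uniform sign vectors with the lengths of $\lambda$ and $\mu^0$. All three are independent. Define
$$U(x,x')=\sum_i\lambda_i\omega_i\omega'_i+\frac{\mathbf 1\{z=z'\}}{w(z)}\sum_i\mu_i(z)\eta_i\eta'_i.$$
Then $P^U$ is a positive balanced stochastic block model. It satisfies the added premises. It also satisfies condition 1 of Lemma 2, since a subset of $G$ that is not a union of the cycles has a node of degree one.

The functions $\omega_i$ and $w(z_0)^{-1/2}\mathbf 1\{z=z_0\}\eta_i$ are orthonormal eigenfunctions of $U$, with eigenvalues $\lambda_i$ and $\mu_i(z_0)$. Hence, for $\ell\in V$, the kernel of the operator $U^\ell$ has diagonal
$$U^\ell(x,x)=p_\ell(\lambda)+p_\ell(\mu(z))/w(z)=\tau_\ell+\delta z_\ell.$$
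Given the point $x_1$ of node $1$, the parities $Y_\ell$ are independent with these means. Therefore
$$\mathbb E\prod_{\ell\in T}(Y_\ell-\tau_\ell)=\delta^{|T|}\,\mathbb E_w\prod_{\ell\in T}z_\ell\qquad(T\subseteq V).$$

So the distribution of the parities is an invertible linear function of $w$. For uniform $w$, it is the product distribution with mean vector $\tau$. Every distribution close enough to this product is thus attained. By part 2 of Proposition 4, one of them is a counterexample to $(\mathcal L,\sigma)$. Lemma 2 completes the proof. ∎

**Corollary 2.** *Let $\mathcal C$ be any class of infinitely exchangeable distributions that contains the positive stochastic block models. The set of implications with no counterexample in $\mathcal C$ is not recursively enumerable. In particular, no effective system of axioms is sound and complete for conditional independence in $\mathcal C$.*

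*Proof.* By Theorem 3, an enumeration of these implications would give an enumeration of the polynomials without a root. This contradicts Proposition 3. ∎

## 6. Summary and discussion

We have shown that the short list of graphical regimes for exchangeable networks cannot be extended to an effective classification of all their independence structures. For a given number of nodes, the structures can in principle be listed. Which of them persist in all larger networks cannot be computed, and a structure may persist up to an uncomputably large size before it disappears.

The two notions of exchangeability behave differently. The eventually valid implications can be enumerated, by trying each $n$ in turn, but they cannot be decided. The implications that are valid for infinitely exchangeable networks cannot even be enumerated. This remains true for dissociated networks, which are Markov with respect to the bidirected incidence graph [10], since stochastic block models are dissociated.

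The results concern exact independence statements, and the implications that we construct are large. They do not conflict with the usefulness of the six regimes under an assumption of faithfulness. They show that some assumption of this kind is needed.

Positivity, and hence the intersection property, is not such an assumption, since the counterexamples that we construct are positive. They do not satisfy the composition property, because their dyads are pairwise independent without being completely independent. We do not know whether intersection and composition together make the implication problem for exchangeable networks decidable.

## Appendix A: Proof of Proposition 5

Let $F\in\mathbb Z[z_1,\dots,z_m]$ have degree at most $g$, where $g\geq 1$. Let $\tilde F(a,b_1,\dots,b_m)=a^gF(b_1/a,\dots,b_m/a)$ be its homogenization. We evaluate $\tilde F$ on operators with the factors of each monomial in a fixed order.

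Consider the following relations among $s=2m+3$ bounded operators $A,R,\Pi,B_1,\dots,B_m,S_1,\dots,S_m$ on a real Hilbert space, where $1\le i,j\le m$:
$$A\Pi=\Pi,\qquad B_i\Pi=0, \tag{A.1}$$
$$16AS_j=S_jA,\qquad 16B_iS_j=S_j(B_i+\delta_{ij}A),\qquad S_j^*S_j=A^*A, \tag{A.2}$$
$$R\,\tilde F(A,B_1,\dots,B_m)=A^{g+1}. \tag{A.3}$$
None of them has a constant term. For $z\in\mathbb N^m$, write $|z|=z_1+\dots+z_m$, and let $1_j$ be the $j$th unit vector.

**Lemma 5.**

1. *If the relations have a solution with $\Pi\ne0$, then $F$ has no root.*
2. *If $F$ has no root, then the relations have a solution on $\ell^2(\mathbb N^m)$ in which $\Pi$ is an orthogonal projection of rank one. Moreover, each of the $s$ operators is a product of four matrices, and in each of these matrices the absolute values of the entries sum to at most $2^m$.*

*Proof.* For part 1, we claim that for every $z\in\mathbb N^m$ there is a vector $v\ne0$ with
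$$Av=16^{-|z|}v,\qquad B_iv=z_i16^{-|z|}v\quad(1\le i\le m).$$
For $z=0$, any non-zero vector in the range of $\Pi$ will do, by (A.1). If $v$ serves for $z$, then (A.2) shows that $S_jv$ serves for $z+1_j$; it is non-zero because $\|S_jv\|=\|Av\|$. This proves the claim. Applying (A.3) to $v$ gives $F(z)Rv=16^{-|z|}v$. Hence $F(z)\ne0$.

For part 2, let $e_z$ be the standard basis, let $\Pi$ be the projection on $e_0$, and put
$$Ae_z=16^{-|z|}e_z,\qquad B_je_z=z_j16^{-|z|}e_z,$$
$$S_je_z=16^{-|z|}e_{z+1_j},\qquad Re_z=16^{-|z|}F(z)^{-1}e_z.$$
The relations hold on every $e_z$ by direct substitution.

Let $\Delta e_z=2^{-|z|}e_z$. Each of the operators has the form $M\Delta^3$, where column $z$ of $M$ has at most one non-zero entry. For $B_j$, this entry is $z_j2^{-|z|}$. For the other operators, its absolute value is at most $2^{-|z|}$, since $|F(z)|\ge1$. The bound follows from $\sum_z2^{-|z|}=\sum_zz_j2^{-|z|}=2^m$. ∎

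*Proof of Proposition 5.* Let $h=3s+1$. Choose rational polynomials $q_0,\dots,q_{3s}$ with $q_a(b^3/h^5)=\delta_{ab}$ for $0\le a,b\le3s$. For an arbitrary kernel $U$, put
$$c(x)=\iint U(x,y)U(y,y')U(y',x)\,dy\,dy',$$
and let $Q_a$ be multiplication by $q_a(c(x))$. Define operators on $L^2(\mathcal X)$ by
$$T_l=(2^{m+1}h)^4\,Q_0UQ_{3l-2}UQ_{3l-1}UQ_{3l}UQ_0\qquad(1\le l\le s).$$
Substitute $T_1,\dots,T_s$ for $A,R,\Pi,B_1,\dots,S_m$, in this order. Let $\alpha(U)$ be the sum, over all the relations, of the squared Hilbert–Schmidt norm of the difference of the two sides. Let $\beta(U)$ be the squared Hilbert–Schmidt norm of $T_3$, which stands for $\Pi$.

On expanding, both quantities are fixed rational combinations of integrals
$$\int\prod_{i=1}^{\ell}c(x_i)^{a_i}\,U(x_i,x_{i+1})\,dx_1\cdots dx_\ell,\qquad x_{\ell+1}=x_1,\quad \ell\ge8.$$
Such an integral equals $t(H,U)$, where $H$ is a cycle of length $\ell$ with $a_i$ triangles attached at its $i$th node. So $\alpha$ and $\beta$ are linear statistics that can be computed from $F$. Part 1 is clear, and part 2 follows from part 1 of Lemma 5.

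For part 3, take the solution in part 2 of Lemma 5. Write its $l$th operator as the product of four matrices
$$M_{0,3l-2}\,M_{3l-2,3l-1}\,M_{3l-1,3l}\,M_{3l,0}.$$
For these index pairs put $M_{ba}=M_{ab}^{\mathsf T}$, and for all other pairs $a\ne b$ put $M_{ab}=0$. The index pairs used form $s$ cycles of length four through $0$, so they contain no triangle.

Let $\mathcal X$ consist of the triples
$$x=(a,\eta,\omega)\in\{0,\dots,3s\}\times\{-1,1\}\times\{-1,1\}^{\mathbb N^m},$$
with the product of the uniform distributions. Define
$$U(x,x')=\begin{cases}(a/h)\,\eta\eta'&\text{if }a=a',\\[3pt] 2^{-m-1}\displaystyle\sum_{z,z'}M_{aa'}(z,z')\,\omega_z\omega'_{z'}&\text{if }a\ne a'.\end{cases}$$
This kernel has $\sup|U|<1$ and $\int U(x,x')\,dx'=0$. Thus $P^U$ is positive and balanced.

We compute $c(x)$ according to the first coordinates of $x,y,y'$. If these are all different, the integrand is zero, since there is no triangle. If exactly two are equal, the integrand contains the sign $\eta$ of $y$ or of $y'$ exactly once, and so it integrates to zero. The remaining case gives
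$$c(x)=h^{-2}(a/h)^3=a^3/h^5.$$
Hence $Q_a$ is multiplication by the indicator $\mathbf 1_a$ of the points with first coordinate $a$.

The functions $e_{a,z}=\sqrt h\,\mathbf 1_a\,\omega_z$ are orthonormal. For $a\ne b$, the operator $Q_aUQ_b$ maps the span of the $e_{b,z}$ into the span of the $e_{a,z}$ by the matrix $M_{ab}/(2^{m+1}h)$, and it vanishes on the orthogonal complement. So $T_l$ acts as the $l$th operator of Lemma 5 on the closed span of the $e_{0,z}$, and as zero on its complement. The relations have no constant terms, so they hold for $T_1,\dots,T_s$. Therefore $\alpha(U)=0$ and $\beta(U)=1$. ∎
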